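\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\mH}{\boldsymbol{H}}
\newcommand{\mG}{\boldsymbol{G}}
\newcommand{\mI}{\boldsymbol{I}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Sinf}{\mathcal{S}_\infty}
\newcommand{\Linf}{\mathcal{L}_\infty}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{On Large Random Hermitian Jacobi Matrices at High SNR:\\ A Short Proof for the Soft-Handoff Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The per-cell sum-rate of the soft-handoff cellular uplink is the normalized log-determinant of a large random Hermitian Jacobi matrix. Levy, Somekh, Shamai and Zeitouni found its high-SNR expansion, in closed form for one active user per cell, and through the invariant law of a Markov chain for several. We give a short and elementary proof of both theorems, under weaker assumptions. When the Cholesky recursion of the matrix is started in the remote past, its output is an infimum over the number of cells. Its high-SNR limit is an infimum over the noise level, and two infima commute. What remains is the divergence of a series in the single-user case, and a one-line contraction estimate in the multiuser case. The proof uses no Harris chains, Lyapunov exponents or spectral theory.
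\end{abstract}

\section{Introduction}

Base stations (BSs) that decode jointly can turn inter-cell interference into useful signal. Wyner's model \cite{Wyner}, in which only neighboring cells interact, is the usual setting for quantifying this gain. In its soft-handoff variant \cite{SZS}, each user is heard by exactly two BSs, and the sum-rate is the log-determinant of a tridiagonal matrix. Under fading this matrix is random, and an exact rate is available only in special cases.

Levy, Somekh, Shamai and Zeitouni \cite{LSSZ} determined the rate at high SNR. Their main theorem says that with one active user per cell, the system behaves like the better of its two fading links taken alone. Their second theorem treats $K>1$ active users. The proofs rest on the theory of Harris chains, together with a delicate coupling in the single-user case. Later proofs use the Thouless formula for the strip \cite{LZS} or matrix-valued recursions \cite{HHS}.

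Here we derive both theorems from the monotonicity of one scalar recursion. We need a first logarithmic moment of the fading instead of a second, no condition on its support, and, for one user, no density. Apart from basic measure theory, the only outside inputs to the two theorems are the law of large numbers and the recurrence of a centered random walk.

Section \ref{sec:problem} sets up the model and states the results. Section \ref{sec:background} relates the argument to earlier work, Section \ref{sec:applications} gives two applications, and Section \ref{sec:conclusion} concludes. The complete proofs are in the Appendices.

\section{Problem Statement and Main Results}\label{sec:problem}

\subsection{System Model}

A line of $M+1$ cells, each with $K$ active users of power $\rho$, is served by $M$ BSs, one between each pair of consecutive cells. The power per cell is $P=K\rho$, and the noise is Gaussian with unit variance. The channel is described by the $M\times K(M+1)$ matrix
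\[
\mH_M=\begin{pmatrix}
\va_1&\vb_1&&\\
&\ddots&\ddots&\\
&&\va_M&\vb_M
\end{pmatrix},
\]
where $\va_m,\vb_m\in\C^K$ are row vectors. All their entries are independent, with law $\pi_a$ in $\va_m$ and law $\pi_b$ in $\vb_m$. We take these vectors to be defined for all $m\in\Z$, and write $\va,\vb$ for generic independent copies. The per-cell sum-rate capacity, in nats, is
\begin{equation}\label{eq:rate}
C_M(P)=\frac1M\,\E\log\det\mG_M,\qquad \mG_M=\mI_M+\rho\,\mH_M\mH_M^\dagger .
\end{equation}
Intra-cell TDMA corresponds to $K=1$, and the wideband (WB) scheme to $K>1$. With the standard inner product and norm on $\C^K$, put
\[
\kappa_m=\frac{\abs{\langle\va_m,\vb_{m-1}\rangle}^2}{\abs{\va_m}^2\abs{\vb_{m-1}}^2}\in[0,1],
\qquad \sin^2(\va_m,\vb_{m-1})=1-\kappa_m .
\]
Two assumptions will be used.
\begin{itemize}
\item[(A1)] $\log\abs{x}$ is integrable under $\pi_a$ and under $\pi_b$.
\item[(A2)] $\pi_a$ and $\pi_b$ have densities with respect to Lebesgue measure on $\C$.
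\end{itemize}
Both follow from hypotheses (H1) and (H2) of \cite{LSSZ}. The support hypotheses (H3), (H3$'$) and (H4) of that paper are not needed. Under (A1) all the fading coefficients are nonzero almost surely (a.s.), and we work on this event throughout.

\subsection{Analysis Difficulty}

For fixed $M$, the limit $P\to\infty$ in \eqref{eq:rate} is easy. The problem is that $M\to\infty$ comes first. A vanishing fraction of very small eigenvalues of $\mH_M\mH_M^\dagger$ could in principle make the two orders of limits disagree. For $K=1$ and $\pi_a=\pi_b$, the underlying Markov chain also degenerates at infinite SNR, where it is governed by a random walk without drift.

\subsection{High-SNR Regime Characterization}

Let $C(P)=\lim_{M\to\infty}C_M(P)$. As in \cite{LTV}, the high-SNR slope and power offset are
\[
\Sinf=\lim_{P\to\infty}\frac{C(P)}{\log P},\qquad
\Linf=\frac1{\log2}\lim_{P\to\infty}\left(\log P-\frac{C(P)}{\Sinf}\right).
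\]

\subsection{Main Results}

The first statement is Theorem 1 of \cite{LSSZ}, with its hypotheses reduced to (A1).

\begin{thm}[intra-cell TDMA, $K=1$]\label{thm:tdma}
Suppose that (A1) holds.
\begin{itemize}
\item[a)] The limit $C(P)$ exists for each $P>0$.
\item[b)] It satisfies
\begin{equation}\label{eq:bounds}
\max\Big(\E\log(1+\rho\abs{\va}^2),\,\E\log(1+\rho\abs{\vb}^2)\Big)\le C(P)\le
\E\log\big(1+\rho(\abs{\va}^2+\abs{\vb}^2)\big).
\end{equation}
\item[c)] When $P\to\infty$,
\[
C(P)=\log P+2\max\big(\E_{\pi_a}\log\abs{x},\,\E_{\pi_b}\log\abs{x}\big)+o(1).
\]
Thus $\Sinf=1$ and $\Linf=-2\max\big(\E_{\pi_a}\log_2\abs{x},\,\E_{\pi_b}\log_2\abs{x}\big)$.
\end{itemize}
\end{thm}

The proof is in Appendices \ref{app:chain} and \ref{app:tdma}. Its idea is the following. The $n$th Cholesky pivot of $\delta\mI_M+\mH_M\mH_M^\dagger$, where $\delta=1/\rho$, is distributed as a random variable that decreases when $n$ grows and also when $\delta$ shrinks. The two limits can therefore be exchanged, and we may simply set $\delta=0$ in the recursion. For $K=1$ that recursion is affine in the reciprocal variable and can be solved explicitly.

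The next statement is Theorem 2 of \cite{LSSZ}. It involves the Markov chain on $[0,\infty]$ given by
\begin{equation}\label{eq:chain}
e_{n}=\abs{\va_n}^2\,\frac{e_{n-1}+\abs{\vb_{n-1}}^2\sin^2(\va_n,\vb_{n-1})}{e_{n-1}+\abs{\vb_{n-1}}^2},
\end{equation}
where the fraction equals $1$ if $e_{n-1}=\infty$.

\begin{thm}[WB scheme, $K>1$]\label{thm:wb}
Suppose that (A1) and (A2) hold.
\begin{itemize}
\item[a)] The limit $C(P)$ exists for each $P>0$.
\item[b)] It satisfies \eqref{eq:bounds}, with $\rho=P/K$.
\item[c)] The chain \eqref{eq:chain} has exactly one invariant probability. If $e$ has this law and is independent of $\vb$, then, when $P\to\infty$,
\[
C(P)=\log P+\E\log\frac{e+\abs{\vb}^2}{K}+o(1).
\]
Thus $\Sinf=1$ and $\Linf=-\E\log_2\big((e+\abs{\vb}^2)/K\big)$.
\end{itemize}
\end{thm}

The proof, in Appendices \ref{app:chain} and \ref{app:wb}, also yields the computable bounds of \cite[Proposition 3]{LSSZ}, together with an estimate of their gap. Let $e_n(x)$ be the state of \eqref{eq:chain} after $n$ steps from $e_0=x$, take $\vb$ independent of it, and set
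\[
B_n(x)=\E\log\frac{e_n(x)+\abs{\vb}^2}{K}.
\]

\begin{prop}\label{prop:bounds}
In the setting of Theorem \ref{thm:wb}, for every $n\ge1$,
\[
B_n(0)\le\lim_{P\to\infty}\big(C(P)-\log P\big)\le B_n(\infty).
\]
Both bounds converge to the middle term, and
\begin{equation}\label{eq:gap}
B_n(\infty)-B_n(0)\le(\E\kappa_0)^{n-1}\,\E\log\frac1{1-\kappa_0}.
\end{equation}
\end{prop}

\section{Background, Previous Results and Bounds}\label{sec:background}

The use of Cholesky pivots for this channel is due to Narula \cite{Narula}, who computed their stationary law for $K=1$ and symmetric Rayleigh fading.

The recursion \eqref{eq:f} below is the one used in \cite{LSSZ} for $K>1$. That paper also uses its monotonicity in the state, to obtain the bounds of Proposition \ref{prop:bounds}, and the reflection that exchanges $\pi_a$ and $\pi_b$. It reaches high SNR by proving that each chain is positive Harris and then following the invariant law as $\delta\to0$. For $K=1$ this takes a coupling with a second, truncated chain and a martingale bound on return times. Our Lemma \ref{lem:main} removes the need for both the Harris theory and this study of the invariant laws.

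Levy, Zeitouni and Shamai \cite{LZS} gave a second proof of Theorem \ref{thm:tdma}, valid for stationary ergodic fading with a logarithmic moment of order $1+\varepsilon$. They prove a Thouless formula for the strip, pass to the limit of zero noise in the resulting Lyapunov exponent, and then compute the exponents of a block triangular product. They also observe that finite systems bound the limiting rate from above, which is close to the monotonicity we exploit.

Hachem, Hardy and Shamai \cite{HHS} express the rate of a block-Jacobi channel through the stationary solution of a matrix recursion. Their high-SNR theorem covers Markov fading with finite second moments and recovers Theorem \ref{thm:wb} in that setting. It leaves aside the case of square blocks, which contains Theorem \ref{thm:tdma}.

Related facts are known for bounded operators. Deninger \cite{Deninger} obtains the maximum of two logarithmic means as the logarithm of the Fuglede--Kadison determinant of a bidiagonal ergodic operator, by way of Brown measures. Li and Thom \cite{LT} show that, over an amenable group, the determinant of a positive operator is an infimum of normalized finite determinants. Our exchange of infima is an elementary counterpart of this principle.

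The devices we use are classical. Monotone iteration from the remote past is Loynes' construction \cite{Loynes}; see also \cite{DF}. Contraction of Riccati maps in a logarithmic metric is a standard tool \cite{Bougerol}. Our contribution is to notice that backward iteration from $\infty$ is monotone in the same direction as the high-SNR limit, which reduces the two theorems to a few lines each.

\section{Applications}\label{sec:applications}

\paragraph{Intra-Cell TDMA and Fading without a Density}
Theorem \ref{thm:tdma} applies to any fading law supported on finitely many nonzero values, and to pure phase fading. In the latter case it gives $\Linf=0$, in agreement with the non-fading rate of \cite{SZS}.

\paragraph{WB Scheme and Rayleigh Fading}
For Rayleigh fading, $1-\kappa_0$ has density $(K-1)u^{K-2}$ on $[0,1]$. Hence $\E\kappa_0=1/K$ and $-\E\log(1-\kappa_0)=1/(K-1)$, so that \eqref{eq:gap} becomes
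\[
B_n(\infty)-B_n(0)\le\frac1{(K-1)K^{\,n-1}}.
\]
This accounts for the rapid tightening of the bounds, in both $n$ and $K$, seen in the simulations of \cite{LSSZ}.

\section{Concluding Remarks}\label{sec:conclusion}

The high-SNR expansion of the soft-handoff rate follows from an exchange of two infima. The argument is qualitative and gives no rate for the $o(1)$ terms. For $K>1$ the offset remains implicit, as it is in \cite{LSSZ}.

The rate formulas of Lemma \ref{lem:main} use only the stationarity of the fading. The proof of Theorem \ref{thm:tdma} therefore carries over to any stationary ergodic sequence $(\va_m,\vb_m)$ whose marginals satisfy (A1). One replaces the law of large numbers by Birkhoff's theorem, and the Chung--Fuchs theorem by Atkinson's recurrence theorem for centered ergodic sums \cite{Atkinson}.

\appendices

\section{Reduction to a Markov Chain}\label{app:chain}

In this appendix $K\ge1$ is arbitrary and (A1) is assumed. For $\delta\ge0$ and $m\in\Z$, define the random map
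\begin{equation}\label{eq:f}
f_m^\delta(x)=\delta+\abs{\va_m}^2-\frac{\abs{\langle\va_m,\vb_{m-1}\rangle}^2}{x+\abs{\vb_{m-1}}^2},
\qquad x\in[0,\infty].
\end{equation}
For fixed $\delta$ these maps are i.i.d., and \eqref{eq:chain} reads $e_n=f_n^0(e_{n-1})$. Each $f_m^\delta(x)$ is jointly continuous in $(x,\delta)$ and nondecreasing in both variables. By the Cauchy--Schwarz inequality it lies in $[\delta,\delta+\abs{\va_m}^2]$.

We compose the maps backward:
\[
F_n^\delta=f_0^\delta\circ f_{-1}^\delta\circ\dots\circ f_{1-n}^\delta,\qquad n\ge1 .
\]
Since $F_{n+1}^\delta(\infty)=F_n^\delta\big(f_{-n}^\delta(\infty)\big)\le F_n^\delta(\infty)$, the sequence $F_n^\delta(\infty)$ decreases to a limit
\begin{equation}\label{eq:e}
e^\delta=\inf_{n\ge1}F_n^\delta(\infty)\in\big[\delta,\ \delta+\abs{\va_0}^2\big].
\end{equation}
This limit does not involve $\vb_0$, and so is independent of it.

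\begin{lem}\label{lem:main}
For every $P>0$ the limit $C(P)$ exists, and
\begin{equation}\label{eq:C}
C(P)=\log\rho+\E\log\big(e^{\delta}+\abs{\vb_0}^2\big),\qquad \delta=1/\rho .
\end{equation}
Moreover,
\begin{equation}\label{eq:high}
\lim_{P\to\infty}\big(C(P)-\log P\big)=\E\log\frac{e^0+\abs{\vb_0}^2}{K}.
\end{equation}
\end{lem}

\begin{IEEEproof}
The matrix $\delta\mG_M=\delta\mI_M+\mH_M\mH_M^\dagger$ is positive definite and tridiagonal. Its determinant is the product of the pivots of Gaussian elimination, which are
\[
d_1=\delta+\abs{\va_1}^2+\abs{\vb_1}^2,\qquad
d_m=\delta+\abs{\va_m}^2+\abs{\vb_m}^2-\frac{\abs{\langle\va_m,\vb_{m-1}\rangle}^2}{d_{m-1}} .
\]
By induction,
\begin{equation}\label{eq:pivot}
d_m=f_m^\delta\circ\dots\circ f_1^\delta(\infty)+\abs{\vb_m}^2 .
\end{equation}
Shifting all indices by $-m$ shows that $d_m$ has the law of $F_m^\delta(\infty)+\abs{\vb_0}^2$. Therefore
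\[
C_M(P)=\log\rho+\frac1M\sum_{m=1}^M\E\log\big(F_m^\delta(\infty)+\abs{\vb_0}^2\big).
\]
The logarithms in the sum lie between $\log\abs{\vb_0}^2$ and $\log(\delta+\abs{\va_0}^2+\abs{\vb_0}^2)$, both integrable by (A1). By dominated convergence the terms tend to $\E\log(e^\delta+\abs{\vb_0}^2)$. So do their averages, and \eqref{eq:C} follows.

Now $F_n^\delta(\infty)$ is continuous and nondecreasing in $\delta$, and $e^\delta$ is consequently nondecreasing in $\delta$. Hence
\[
\lim_{\delta\downarrow0}e^\delta
=\inf_{\delta>0}\,\inf_{n\ge1}F_n^\delta(\infty)
=\inf_{n\ge1}\,\inf_{\delta>0}F_n^\delta(\infty)
=\inf_{n\ge1}F_n^0(\infty)=e^0 .
\]
Dominated convergence in \eqref{eq:C}, with $\rho=P/K$, gives \eqref{eq:high}.
\end{IEEEproof}

Points a) and b) of both theorems are now immediate. The lemma contains a). Inserting the range \eqref{eq:e} into \eqref{eq:C} gives the upper bound in \eqref{eq:bounds} and the lower bound involving $\vb$. Reversing the order of the rows and of the block columns of $\mH_M$ leaves $\det\mG_M$ unchanged and exchanges $\pi_a$ with $\pi_b$. Thus $C(P)$ is symmetric in the two laws, which gives the other lower bound.

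\section{Proof of Theorem \ref{thm:tdma}}\label{app:tdma}

Only c) remains. By the symmetry just noted, we may assume $\E\log\abs{\vb}\ge\E\log\abs{\va}$. In view of \eqref{eq:high}, it is enough to show that $e^0=0$ a.s.

For $K=1$ we have $\abs{\langle\va_m,\vb_{m-1}\rangle}=\abs{\va_m}\abs{\vb_{m-1}}$, so
\[
\frac1{f_m^0(x)}=\frac1{\abs{\va_m}^2}\left(1+\frac{\abs{\vb_{m-1}}^2}{x}\right).
\]
Iterating from $x=\infty$ gives
\[
\frac1{e^0}=\frac1{\abs{\va_0}^2}\sum_{n=0}^\infty\exp(S_n),\qquad
S_n=\sum_{j=1}^n\log\frac{\abs{\vb_{-j}}^2}{\abs{\va_{-j}}^2}.
\]
The random walk $S_n$ has integrable steps with nonnegative mean. If the mean is positive, then $S_n\to\infty$ a.s.\ by the law of large numbers. If it is zero, we use the Chung--Fuchs theorem \cite{CF}: a real random walk with integrable centered steps a.s.\ visits $[-1,1]$ infinitely often.\footnote{Under the second-moment hypothesis (H1) of \cite{LSSZ}, this theorem can be avoided. By the central limit theorem, $\mathbb{P}(S_n\ge0)\to1/2$, unless the steps vanish identically. So the series diverges with probability at least $1/2$. Its divergence is a tail event, and hence has probability one.} In both cases the series diverges a.s., so $e^0=0$. \hfill$\blacksquare$

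\section{Proof of Theorem \ref{thm:wb} and Proposition \ref{prop:bounds}}\label{app:wb}

We set $\delta=0$ and omit the superscript on $f_m$ and $F_n$. By \eqref{eq:high}, point c) will follow once we show that the law of $e^0$ is the only invariant probability of \eqref{eq:chain}.

\emph{Step 1: Invariance.} By continuity of $f_0$, we have $e^0=f_0(e')$, where $e'=\lim_n f_{-1}\circ\dots\circ f_{-n}(\infty)$. The variable $e'$ has the same law as $e^0$ and is independent of $f_0$. That law is therefore invariant.

\emph{Step 2: Uniqueness.} A complex line in $\C^K$ has Lebesgue measure zero when $K>1$, so (A2) gives $\kappa_m<1$ a.s. With $t=\abs{\vb_{m-1}}^2$,
\[
f_m(x)=\abs{\va_m}^2\,\frac{x+(1-\kappa_m)t}{x+t},\qquad
\frac{d\log f_m(x)}{d\log x}=\kappa_m\cdot\frac{x}{x+(1-\kappa_m)t}\cdot\frac{t}{x+t}\le\kappa_m .
\]
On the logarithmic scale, then, $f_m$ multiplies distances by at most $\kappa_m$, and it maps all of $[0,\infty]$ into an interval of length $-\log(1-\kappa_m)$. Applying the second fact to $f_{1-n}$ and the first to the other $n-1$ maps, we obtain
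\begin{equation}\label{eq:diam}
0\le\log\frac{F_n(\infty)}{F_n(0)}\le\Bigg(\prod_{m=2-n}^{0}\kappa_m\Bigg)\log\frac1{1-\kappa_{1-n}} .
\end{equation}
The product has mean $(\E\kappa_0)^{n-1}\to0$. The last factor is a.s.\ finite, with a law that does not depend on $n$. So the right side tends to $0$ in probability.

Let $X$ have an invariant law and be independent of the fading. Then $F_n(X)$ has the law of $X$ for every $n$. Since $F_n(0)\le F_n(X)\le F_n(\infty)$ and $F_n(\infty)\to e^0$, \eqref{eq:diam} shows that $F_n(X)\to e^0$ in probability. Hence $X$ has the law of $e^0$. This proves Theorem \ref{thm:wb}.

\emph{Step 3: The bounds.} The variable $e_n(x)$ has the law of $F_n(x)$, which is independent of $\vb_0$. Also $F_n(0)\le F_{n+k}(\infty)\le F_n(\infty)$ for all $k\ge0$, so $F_n(0)\le e^0\le F_n(\infty)$. With \eqref{eq:high}, this gives the two bounds of Proposition \ref{prop:bounds}. They converge by Step 2 and dominated convergence. Finally,
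\[
\log\frac{F_n(\infty)+\abs{\vb_0}^2}{F_n(0)+\abs{\vb_0}^2}\le\log\frac{F_n(\infty)}{F_n(0)} .
\]
Taking expectations in \eqref{eq:diam}, where the $\kappa_m$ are i.i.d., yields \eqref{eq:gap}. \hfill$\blacksquare$

\section{Almost Sure Convergence}

The appendices of \cite{LSSZ} also show that $M^{-1}\log\det\mG_M\to C(P)$ a.s. This is not needed above, but it follows from the same monotonicity, under (A1) alone. Fix $\delta=1/\rho$ and put
\[
Y_m^{(n)}=\log\big(f_m^\delta\circ\dots\circ f_{m-n+1}^\delta(\infty)+\abs{\vb_m}^2\big),\qquad
Y_m^{(\infty)}=\inf_n Y_m^{(n)} .
\]
By \eqref{eq:pivot}, $Y_m^{(\infty)}\le\log d_m\le Y_m^{(n)}$ whenever $m\ge n$. Both bounding sequences are integrable, and they are stationary and ergodic in $m$, being functions of a shifted i.i.d.\ sequence. By Birkhoff's theorem, a.s.\ every limit point of $M^{-1}\sum_{m=1}^M\log d_m$ lies between $\E Y_0^{(\infty)}$ and $\E Y_0^{(n)}$. As $n\to\infty$, the latter decreases to the former, which equals $C(P)-\log\rho$ by \eqref{eq:C}. Since $\det\mG_M=\rho^M\prod_{m=1}^M d_m$, the claim follows.

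\end{document}
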